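\documentclass[aps,pra,twocolumn]{revtex4}
\usepackage{amsmath,amssymb,bm}
\newcommand{\ket}[1]{\left\vert#1\right\rangle}
\newcommand{\bra}[1]{\left\langle#1\right\vert}
\newcommand{\proj}[1]{\ket{#1}\!\bra{#1}}
\newcommand{\ve}[1]{\mathbf{#1}}

\begin{document}

\title{Threshold-free test of non-local realism with entangled coherent states\\ and arbitrary entangled pure states}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive a Leggett inequality with two settings at one site and four at the other, whose bound is analytic and holds in Hilbert spaces of any dimension. Every entangled pure bipartite state violates it. This removes the known amplitude thresholds for entangled coherent states and the concurrence threshold $0.896$ recently found for two qubits. We prove that the number of settings is minimal when both local dimensions exceed two. We then show that the critical visibility for non-local realism of a two-qubit Werner state is exactly $(2+\sqrt2)/4$. Finally, we find entangled coherent states that falsify non-local realism after arbitrarily strong loss on one mode. Some of them admit a local hidden-variable model for all generalized measurements, so a quantum state can violate a Leggett inequality while satisfying every Bell inequality.
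\end{abstract}

\maketitle

\section{Introduction}

Bell's theorem \cite{bell} excludes local realistic accounts of quantum correlations, and Gisin showed that any entangled pure state suffices for this purpose \cite{Gisin}. Leggett considered a different class of theories, in which correlations may be non-local but each subsystem behaves as if it were in a pure state \cite{Leggett}. Such non-local realistic theories have been falsified with photon pairs close to a singlet \cite{exp1,exp2,exp3}. The argument has also been extended to wider classes of models \cite{exp3,CR} and to maximally entangled qudits \cite{Sheng}.

Much less is known away from maximal entanglement. For entangled coherent states (ECSs) \cite{ECS} of amplitude $\alpha$, Lee, Paternostro and Jeong \cite{LPJ} improved on an earlier test \cite{PJ} and found violations for $\alpha\gtrsim1.8$. Their bound was computed numerically for a chosen two-parameter family of local states, and they called for a test applicable to general entangled states. Very recently, Yang and Shi \cite{YS} proved that a two-qubit pure state violates Leggett's two-plane inequality if and only if its concurrence exceeds $0.896$. They found similar thresholds for other inequalities, and left open whether the remaining pure states admit a non-local realistic model. For Werner states \cite{Werner} of visibility $V$, a model is known for $V\le(2+\sqrt2)/4\simeq0.854$ \cite{Branciard} and a violation for $V>\sqrt3/2\simeq0.866$ \cite{exp3}.

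Here we prove the analog of Gisin's theorem for non-local realism: no entangled pure state, of finite or infinite dimension, admits a Leggett model. This answers the question of Ref.~\cite{YS} and lowers the threshold of Ref.~\cite{LPJ} to zero, with fewer settings and against a larger class of models. We also close the gap for Werner states. Our last result concerns the claim of Ref.~\cite{LPJ} that a Leggett violation entails a violation of the Clauser-Horne-Shimony-Holt (CHSH) inequality. Branciard observed that the two notions are logically independent \cite{Branciard}. As he noted, however, his example of a local correlation without a Leggett model cannot arise from the quantum measurements in question. We give a quantum state that has no Leggett model and is local for all measurements.

Sec.~\ref{review} recalls the model. In Sec.~\ref{general} we derive the new inequality, show that all entangled pure states violate it, and prove that its number of settings is minimal. Sec.~\ref{tests} treats ideal, noisy and lossy ECSs. Sec.~\ref{local} constructs the local model, and Sec.~\ref{conclusions} summarizes the results and their limits.

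\section{Review of Leggett's model}
\label{review}

Parties $A$ and $B$ measure observables $\hat A$ and $\hat B$ with outcomes $\pm1$. In a Leggett model, the observed statistics are a mixture of sub-ensembles, with weights that do not depend on the settings. Each sub-ensemble carries unit vectors $\ket u$ and $\ket v$ of the two local Hilbert spaces, which fix its local averages through Malus' law
\begin{equation}
\label{Malus}
\overline A=\bra u\hat A\ket u,\qquad \overline B=\bra v\hat B\ket v .
\end{equation}
Its correlations are restricted only by the positivity of probabilities. Overlines denote averages within a sub-ensemble, and $\langle\cdot\rangle$ denotes the average over sub-ensembles.

For qubits, this is the model of Refs.~\cite{Leggett,exp3,Branciard}. For field modes, Eq.~(\ref{Malus}) was proposed in Ref.~\cite{LPJ}, with $\ket u$ and $\ket v$ taken to be rotated coherent states. We allow all unit vectors, so our bounds also hold for any restricted family.

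Positivity gives Leggett's relations
\begin{equation}
\label{basic}
-1+|\overline A+\overline B|\le\overline{AB}\le1-|\overline A-\overline B| .
\end{equation}
Let $E_{ij}=\langle\overline{A_iB_j}\rangle$. The upper bound and the triangle inequality give \cite{exp3}
\begin{equation}
\label{triplet}
\langle|\overline{B_j}-\overline{B_k}|\rangle\le2-E_{ij}-E_{ik}.
\end{equation}

We will use the following observables. At each site, choose two orthonormal vectors $\ket0,\ket1$, which need not be Fock states. Let $\hat\Pi$ project on their span, and let $\hat{\bm\sigma}$ be the Pauli operators of that span, extended by zero. For a unit vector $\ve b\in\mathbb R^3$, set
\begin{equation}
\label{obs}
\hat P(\ve b)=\tfrac12(\hat\Pi+\ve b\cdot\hat{\bm\sigma}),\qquad
\hat O(\ve b)=2\hat P(\ve b)-\openone .
\end{equation}
Thus $\hat P(\ve b)$ is a rank-one projector and $\hat O(\ve b)$ is dichotomic on the whole Hilbert space. We write $E(\ve a,\ve b)$ for the correlation of $\hat O(\ve a)$ and $\hat O(\ve b)$, and $\ve z=(0,0,1)$.

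Suppose that the state is supported on $\hat\Pi\otimes\hat\Pi$ and that $\pm\ve z$ are among the settings at both sites. Since $\hat P(\ve z)+\hat P(-\ve z)=\hat\Pi$, the quantities $\bra u\hat\Pi\ket u$ and $\bra v\hat\Pi\ket v$ average to one, and so equal one almost surely. Eq.~(\ref{Malus}) then reduces to
\begin{equation}
\label{qubit}
\overline A=\ve u\cdot\ve a,\qquad\overline B=\ve v\cdot\ve b,
\end{equation}
with unit Bloch vectors $\ve u,\ve v$. We use this reduction only in Secs.~\ref{noise} and \ref{loss}.

\section{Leggett inequality for systems of arbitrary dimension}
\label{general}

\subsection{2+4 setting inequality}

Party $A$ measures any two dichotomic observables $\hat A_0,\hat A_1$. Party $B$ measures $\hat B_j=\hat O(\ve b_j)$, where $0<\varphi\le\pi/2$ and
\begin{equation}
\begin{aligned}
\ve b_0&=(0,0,1),&\ve b_2&=(-\sin\varphi,0,\cos\varphi),\\
\ve b_1&=(1,0,0),&\ve b_3&=(0,\sin\varphi,\cos\varphi).
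\end{aligned}
\end{equation}
Earlier inequalities need strong correlations along several axes, which a weakly entangled state does not have. Here three settings cluster around one axis. Strong correlations along that axis force the hidden Bloch vector towards its poles, and $\ve b_1$ detects a coherence that such vectors cannot explain.

Let $P_j$ be the observed probability of $B_j=+1$, and define
\begin{equation}
N=\frac{2(P_2+P_1\sin\varphi-P_0\cos\varphi)}{1+\sin\varphi-\cos\varphi}.
\end{equation}
Since $\ve b_2+\ve b_1\sin\varphi-\ve b_0\cos\varphi=0$, the same combination of the projectors $\hat P(\ve b_j)$ equals $\hat\Pi$. Hence $N$ is the mean value of $\hat\Pi$, both in quantum theory and in a Leggett model.

We claim that \emph{in any dimension, every Leggett model satisfies}
\begin{equation}
\label{main}
\begin{aligned}
L={}&E_{10}+E_{11}-\frac{\sqrt2\,(2-E_{00}-E_{02})}{\sin\varphi}\\
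&-\frac{2-E_{00}-E_{03}}{\sin\varphi}\;\le\;2-N .
\end{aligned}
\end{equation}

To prove this, put $n=\bra v\hat\Pi\ket v$ and $\ve w=\bra v\hat{\bm\sigma}\ket v$. Then $\ve w$ is the Bloch vector of the unnormalized pure state $\hat\Pi\ket v$, so $|\ve w|=n$. Moreover $\overline{B_j}-\overline{B_0}=\ve w\cdot\ve d_j$, where $\ve d_j=\ve b_j-\ve b_0$. With $\tau=\tan(\varphi/2)\le1$, these vectors and their dual basis are
\begin{equation}
\begin{aligned}
\ve d_1&=(1,0,-1),&\ve f_1&=\frac{(\tau,-\tau,-1)}{1+\tau},\\
\ve d_2&=(-1,0,-\tau)\sin\varphi,\;&\ve f_2&=-\frac{(1,\tau,1)}{(1+\tau)\sin\varphi},\\
\ve d_3&=(0,1,-\tau)\sin\varphi,&\ve f_3&=\frac{(0,1,0)}{\sin\varphi}.
\end{aligned}
\end{equation}
As $\ve f_j\cdot\ve d_k=\delta_{jk}$, we have $\ve w=\sum_j(\ve w\cdot\ve d_j)\ve f_j$. The lengths of $\ve f_1,\ve f_2,\ve f_3$ are at most $1$, $\sqrt2/\sin\varphi$ and $1/\sin\varphi$. Therefore
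\begin{equation}
n\le|\overline{B_1}-\overline{B_0}|+
\frac{\sqrt2\,|\overline{B_2}-\overline{B_0}|+|\overline{B_3}-\overline{B_0}|}{\sin\varphi}.
\end{equation}
Now average over the sub-ensembles, so that $\langle n\rangle=N$. Applying Eq.~(\ref{triplet}) with $\hat A_1$ to the first difference and with $\hat A_0$ to the other two gives Eq.~(\ref{main}).

The proof uses Malus' law only at site $B$. At site $A$ it needs only that $\overline A$ be independent of the remote setting.

\subsection{Violation by every entangled pure state}
\label{pure}

Consider a state of the form
\begin{equation}
\label{mc}
\hat\rho=\sum_{k,l}\rho_{kl}\ket{kk}\!\bra{ll},
\end{equation}
where $\{\ket k\}$ is a finite or countable orthonormal family at each site. By the Schmidt decomposition, this class contains all pure states. It also contains their images under dephasing in the Schmidt basis.

We show that \emph{every entangled state of the form (\ref{mc}), and in particular every entangled pure state, violates Eq.~(\ref{main}) for all sufficiently small $\varphi$.}

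If $\hat\rho$ is entangled, some off-diagonal $\rho_{kl}$ is non-zero. Choose labels and phases so that $\rho_{01}>0$. Then $N=\rho_{00}+\rho_{11}$, and we set $C=2\rho_{01}/N>0$. For a two-qubit pure state, $C$ is the concurrence.

Write $\hat O(\ve b)=\ve b\cdot\hat{\bm\sigma}-(\openone-\hat\Pi)$. The projectors $\hat\Pi$ of the two sites act identically on the support of $\hat\rho$, so the cross terms vanish and
\begin{equation}
E(\ve a,\ve b)=1-N+N\,[a_zb_z+C(a_xb_x-a_yb_y)].
\end{equation}
Take $\hat A_0=\hat O(\ve z)$ and $\hat A_1=\hat O(\ve a_1)$, with $\ve a_1=(C,0,1)/\sqrt{1+C^2}$ as in Gisin's argument \cite{Gisin}. Then
\begin{equation}
\begin{aligned}
E_{10}+E_{11}&=2-2N+N\sqrt{1+C^2},\\
2-E_{00}-E_{0j}&=N(1-\cos\varphi),\qquad j=2,3.
\end{aligned}
\end{equation}
The Leggett function therefore exceeds its bound by
\begin{equation}
\label{excess}
L-2+N=N\Big[\sqrt{1+C^2}-1-(1+\sqrt2)\tan\frac\varphi2\Big].
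\end{equation}
This is positive whenever
\begin{equation}
\label{range}
\tan\frac\varphi2<(\sqrt2-1)\big(\sqrt{1+C^2}-1\big),
\end{equation}
which proves the claim. The concurrence thresholds of Ref.~\cite{YS} are thus properties of the inequalities studied there, and no Leggett model exists for the entangled pure states below them.

\subsection{Minimal number of settings}

\emph{Let both local dimensions be at least three. If one party has a single dichotomic setting, or both have at most three, then the statistics of every quantum state admit a Leggett model.} Every other scenario contains 2+4 or 4+2 settings. So whenever the numbers of settings permit any violation, every entangled pure state achieves one.

Suppose first that $A$ has a single observable. Dephasing the state in an eigenbasis of that observable preserves the statistics and makes the state separable. A decomposition into pure product states is then a Leggett model.

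For the second case we use a theorem of Au-Yeung and Poon \cite{AP}. It states that for three Hermitian matrices $H_1,H_2,H_3$ of size at least three, the set
\begin{equation}
W=\big\{(\bra vH_j\ket v)_{j=1,2,3}:\ \langle v|v\rangle=1\big\}\subset\mathbb R^3
\end{equation}
is convex. The same holds for bounded operators in infinite dimension, since any two vectors lie in a three-dimensional subspace. A convex subset of $\mathbb R^3$ contains all countable convex combinations of its points. Hence $W$ contains the three mean values in any mixed state.

There is therefore one vector $\ket u$ that reproduces the three quantum averages at $A$, and one vector $\ket v$ that does so at $B$. A single sub-ensemble, carrying these vectors and the quantum joint probabilities, satisfies Eq.~(\ref{Malus}). This completes the proof.

The same argument covers any number of settings that are linear combinations of three fixed operators at each site. The pseudo-spin observables of Ref.~\cite{LPJ} are of this kind. The violations found there consequently depend on the restriction to rotated coherent states. No pseudo-spin test can exclude models whose vectors range over the whole Fock space.

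\section{Leggett inequality tests for ECSs}
\label{tests}

For a mode of real amplitude $\gamma>0$, let $\ket0$ and $\ket1$ be the normalized even and odd superpositions of the coherent states $\ket{\pm\gamma}$. From $\langle\gamma|{-\gamma}\rangle=e^{-2\gamma^2}$ one finds
\begin{equation}
\label{cat}
\ket{\pm\gamma}\propto\ket0\pm\sqrt{\tanh\gamma^2}\,\ket1 ,
\end{equation}
with the same prefactor for both signs. The observables (\ref{obs}) then test for a superposition of two coherent states.

\subsection{Test at arbitrary amplitude}

The states studied in Ref.~\cite{LPJ} are $\ket{\mathrm{ECS}_\pm}\propto\ket\alpha\ket{-\alpha}\pm\ket{-\alpha}\ket\alpha$. By Eq.~(\ref{cat}),
\begin{equation}
\begin{aligned}
\ket{\mathrm{ECS}_+}&\propto\ket{00}-\tanh(\alpha^2)\ket{11},\\
\ket{\mathrm{ECS}_-}&\propto\ket{10}-\ket{01}.
\end{aligned}
\end{equation}
After a local change of labels and phases, both have the form (\ref{mc}) with $N=1$. Their concurrences are $C_+=\tanh(2\alpha^2)$ and $C_-=1$. Hence \emph{both ECSs violate Eq.~(\ref{main}) for every $\alpha>0$}, with $\varphi$ chosen as in Eq.~(\ref{range}).

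For $\ket{\mathrm{ECS}_-}$, which is a singlet in this basis, known qubit inequalities would also work with the observables (\ref{obs}). For $\ket{\mathrm{ECS}_+}$, the criterion of Ref.~\cite{YS} would still require $\alpha\gtrsim0.85$.

\subsection{Test under white noise}
\label{noise}

Mixing $\ket{\mathrm{ECS}_-}$ with white noise on its local supports gives the Werner state
\begin{equation}
\hat\rho_V=V\proj{\mathrm{ECS}_-}+\tfrac14(1-V)\,\hat\Pi\otimes\hat\Pi ,
\end{equation}
with $0\le V\le1$ and $E(\ve a,\ve b)=-V\ve a\cdot\ve b$.

\emph{For the observables (\ref{obs}), $\hat\rho_V$ admits a Leggett model if and only if $V\le V_c=(2+\sqrt2)/4$. Above $V_c$, finitely many settings reveal the violation.}

The value $V_c$ and the model for $V\le V_c$ are due to Branciard \cite{Branciard}. We prove the converse. Let $\ve a$ and $\ve b$ make an angle $\varphi$, and put $s=\sin(\varphi/2)$ and $c=\cos(\varphi/2)$. We first show that if $c\ge2s$, then all unit vectors $\ve u,\ve v$ satisfy
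\begin{equation}
\label{Haar}
I=\int dR\,|\ve u\cdot R\ve a+\ve v\cdot R\ve b|\ge s ,
\end{equation}
where $dR$ is the normalized Haar measure on rotations.

By left and right invariance, we may take $\ve a,\ve b=(0,c,\pm s)$ and $\ve u,\ve v=(0,s',\pm c')$, with $s',c'\ge0$ and $s'^2+c'^2=1$. The integrand becomes $2|xR_{33}+yR_{22}|$, where $x=sc'$ and $y=cs'$. In Euler angles,
\begin{equation}
R_{33}=X,\quad R_{22}=\cos\theta\cos\theta'-X\sin\theta\sin\theta',
\end{equation}
with $X\in[-1,1]$ and $\theta,\theta'\in[-\pi,\pi]$ independent and uniform. Averaging over $\theta\to-\theta$ and using convexity gives
\begin{equation}
I\ge F(x,y)=2\,\mathbb E\,|xX+yZ|,\qquad Z=\cos\theta\cos\theta'.
\end{equation}
Here $Z$ is independent of $X$, with $|Z|\le1$ and $\mathbb EZ^2=1/4$.

Let $x>0$. For $|t|\le x$ one has $2\,\mathbb E|xX+t|=x+t^2/x$, so $F=x+y^2/(4x)$ for $y\le x$. For $y\ge x$, convexity in $y$ bounds $F$ from below by its tangent at $y=x$, which is $3x/4+y/2$. In both cases $F^2\ge x^2+y^2/4$, and this extends to $x=0$ by continuity. Thus $I^2\ge s^2c'^2+c^2s'^2/4\ge s^2$, which is Eq.~(\ref{Haar}).

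Combining Eq.~(\ref{Haar}) with Eq.~(\ref{qubit}) and the lower bound in Eq.~(\ref{basic}), we obtain the Leggett inequality
\begin{equation}
\label{robust}
-\int dR\,E(R\ve a,R\ve b)\le1-\sin\frac\varphi2,\qquad\tan\frac\varphi2\le\frac12 .
\end{equation}
For $\hat\rho_V$ the left side is $V(1-2s^2)$. The choice $s=1-1/\sqrt2$ obeys $c\ge2s$ and gives a violation for $V>(1-s)/(1-2s^2)=V_c$.

Finally, the integrand of Eq.~(\ref{Haar}) is Lipschitz in $R$, uniformly in $\ve u$ and $\ve v$. A finite weighted set of rotations therefore reproduces the bound to any accuracy, while the quantum value is unchanged.

\subsection{Test under photon loss}
\label{loss}

Now take the ECS $\ket\alpha_A\ket\beta_B+\ket{-\alpha}_A\ket{-\beta}_B$, and send mode $A$ through a channel of transmissivity $0<\eta<1$. The channel maps $\ket{\pm\alpha}$ to $\ket{\pm\sqrt\eta\,\alpha}_A\ket{\pm\sqrt{1-\eta}\,\alpha}_E$. Applying Eq.~(\ref{cat}) to all three modes and tracing out $E$ gives
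\begin{equation}
\label{lossy}
\begin{aligned}
\hat\rho&=\proj\psi+\proj\chi,\\
\ket\psi&=\sqrt{p_{00}}\ket{00}+\sqrt{p_{11}}\ket{11},\\
\ket\chi&=\sqrt{p_{01}}\ket{01}+\sqrt{p_{10}}\ket{10}.
\end{aligned}
\end{equation}
The probabilities are in the ratio
\begin{equation}
p_{00}:p_{11}:p_{01}:p_{10}=1:T_AT_B:T_ET_B:T_AT_E ,
\end{equation}
where $T_A=\tanh(\eta\alpha^2)$, $T_E=\tanh[(1-\eta)\alpha^2]$ and $T_B=\tanh\beta^2$.

Define $m=p_{01}+p_{11}$ and $r=p_{11}/m$. We take $\alpha\le\beta$, so that $p_{10}\le\min(p_{01},p_{11})$. Concavity of $\tanh$ gives $\eta\tanh\alpha^2\le T_A\le\eta\alpha^2$, and likewise for $T_E$ with $1-\eta$. Hence, at fixed $\beta$ and uniformly in $\eta$,
\begin{equation}
\label{asym}
\frac r\eta\to1,\qquad\frac m{\alpha^2T_B}\to1\qquad(\alpha\to0).
\end{equation}

\emph{For each $\beta>0$ there is $\alpha_0>0$ such that the state (\ref{lossy}) has no Leggett model whenever $0<\eta<1$ and $0<\alpha\le\min(\alpha_0,\eta/200)$. Finitely many settings suffice.}

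We first derive a suitable inequality. For unit vectors let $D(\ve x,\ve y)=|\ve x-\ve y|/2$. By Eq.~(\ref{qubit}), a sub-ensemble gives $A=-1$ with probability $D(\ve u,\ve a)^2$, and similarly for $B$. Put $s=D(\ve b,\ve z)^2$, and pair each setting $\ve b$ with a setting $\ve a(\ve b)$ such that
\begin{equation}
\label{kappa}
D(\ve a(\ve b),\ve z)^2\le\kappa s,\qquad\kappa\le1/2 .
\end{equation}
Let $Q(\ve b)$ be the probability of the outcomes $A=-1$, $B=+1$ for this pair. With $d\ve b$ the normalized uniform measure, define
\begin{equation}
G=\int d\ve b\,\frac{Q(\ve b)}{s+m}.
\end{equation}

Fix a sub-ensemble and write $q_A=D(\ve u,\ve z)^2$, $q_B=D(\ve v,\ve z)^2$ and $t=D(\ve v,\ve b)^2$. The triangle inequality gives $s\le2q_B+2t$ and
\begin{equation}
D(\ve u,\ve a)^2\ge\frac{q_A}2-\kappa s\ge\frac{q_A}2-2\kappa q_B-t .
\end{equation}
Let $h=(q_A/2-2\kappa q_B)_+$, where $(x)_+=\max(x,0)$. The probability of $A=-1$, $B=+1$ in the sub-ensemble is at least
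\begin{equation}
\label{frechet}
\big(D(\ve u,\ve a)^2-t\big)_+\ge(h-2t)_+ .
\end{equation}
Under $d\ve b$, the variable $t$ is uniform on $[0,1]$. For $t\le h/2$ we have $s+m\le2q_B+q_A/2+m$. The sub-ensemble therefore contributes at least $h^2/(8q_B+2q_A+4m)$ to $G$.

The observed marginals fix $\langle q_B\rangle=m$ and $\langle q_A\rangle=p_{10}+p_{11}$, which lies between $p_{11}$ and $m$. The Cauchy-Schwarz inequality $\langle h^2/Y\rangle\ge\langle h\rangle^2/\langle Y\rangle$ then shows that any Leggett model obeys
\begin{equation}
\label{Gbound}
G\ge\frac{(p_{11}-4\kappa m)_+^2}{56\,m}.
\end{equation}

We now evaluate $G$ for the state (\ref{lossy}). The setting $\ve b$ projects on $\ket b=\sqrt{1-s}\ket0+e^{i\phi}\sqrt s\ket1$. For $s\le1-\alpha$, let $\ve a(\ve b)$ be the Bloch direction of
\begin{equation}
{}_B\langle b|\psi\rangle=\sqrt{p_{00}(1-s)}\ket0+e^{-i\phi}\sqrt{p_{11}s}\ket1 .
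\end{equation}
For $s>1-\alpha$, let $\ve a(\ve b)=\ve z$. Eq.~(\ref{kappa}) holds with $\kappa=p_{11}/(\alpha p_{00})\le\alpha$. Since $m/p_{00}\le\alpha^2$, we also have $\kappa m\le\alpha p_{11}$.

In the first region only $\ket\chi$ contributes to $Q$, and
\begin{equation}
Q\le\big[\sqrt{p_{01}s}\,D(\ve a,\ve z)+\sqrt{p_{10}}\big]^2\le2\kappa ms^2+2p_{10}.
\end{equation}
In the second region $Q=p_{11}s+p_{10}(1-s)$. As $s$ is uniform on $[0,1]$,
\begin{equation}
G\le\kappa m+\alpha p_{11}+2p_{10}\ln(1+1/m).
\end{equation}
Now use $p_{10}\le\alpha^2p_{11}/T_B$ and Eq.~(\ref{asym}). For $\alpha$ below some $\alpha_0(\beta)$, the quantum value is at most $3\alpha p_{11}$, whereas the bound (\ref{Gbound}) is at least $(1-4\alpha)^2rp_{11}/56\ge\eta p_{11}/60$. For $\alpha\le\eta/200$ the inequality is strictly violated.

On each of the two regions, $Q$, the weight $1/(s+m)$ and the left side of Eq.~(\ref{frechet}) are uniformly continuous in $\ve b$, uniformly in $\ve u$ and $\ve v$. A sufficiently fine finite sum in place of the integral therefore keeps the violation, which completes the proof.

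For $\eta\le1/2$, a second copy of mode $A$ can be split from the lost light. Two settings at $A$ can then be measured jointly, so the state obeys the CHSH inequality \cite{TDS}. This already contradicts the implication claimed in Ref.~\cite{LPJ}. The argument given there recovers Eq.~(\ref{basic}) from the CHSH inequality, but a Leggett bound also needs Eq.~(\ref{Malus}), which a local model may fail to satisfy.

\section{Local realistic model for a lossy ECS}
\label{local}

We now strengthen the last observation to all Bell inequalities and all positive operator-valued measures (POVMs) with finitely many outcomes.

\emph{Fix $\beta>0$ and set $\alpha=\eta/200$. For all sufficiently small $\eta>0$, the state (\ref{lossy}) has no Leggett model, but it has a local hidden-variable model for all POVMs on both modes.}

The first assertion was proved in Sec.~\ref{loss}. For the second, we may restrict each POVM to the two-dimensional local support and split its elements into rank-one parts. More than four such elements are linearly dependent, and the POVM is then a mixture of POVMs with fewer elements. It suffices to treat rank-one qubit POVMs with at most four outcomes.

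\subsection{Response at site $B$}

The hidden variable is a pair of unit vectors $(\bm\lambda_1,\bm\lambda_2)$, and all densities refer to the normalized uniform measure. Party $B$ uses the response rule of Renner, Tavakoli and Quintino \cite{RTQ}, which builds on Ref.~\cite{Degorre}.

Write the POVM as $\hat M_j=c_j(\openone+\ve y_j\cdot\hat{\bm\sigma})$, with $|\ve y_j|=1$, $\sum_jc_j=1$ and $\sum_jc_j\ve y_j=0$. Party $B$ draws $k$ with probability $c_k$ and keeps the vector $\bm\lambda\in\{\bm\lambda_1,\bm\lambda_2\}$ with the larger $|\ve y_k\cdot\bm\lambda|$. The output is $j$ with probability proportional to $c_j(\ve y_j\cdot\bm\lambda)_+$.

We say that a function $g(\bm\lambda_1,\bm\lambda_2)$ \emph{represents} an operator $\hat X$ if integrating this response against $g$ gives $\mathrm{Tr}(\hat X\hat M_j)$ for every POVM. The relation is linear.

Let $f$ be an odd function on the sphere with $|f|\le1$. Then the probability density
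\begin{equation}
\mu_f=[1+f(\bm\lambda_1)][1+f(\bm\lambda_2)]
\end{equation}
represents the state with Bloch vector $\ve x=2\int d\bm\lambda\,f(\bm\lambda)\bm\lambda$. Indeed, since $f$ is odd, each $|\ve y_k\cdot\bm\lambda_i|$ is uniform on $[0,1]$. The retained vector thus has density
\begin{equation}
2(1+f)\sum_kc_k|\ve y_k\cdot\bm\lambda|=4(1+f)\sum_kc_k(\ve y_k\cdot\bm\lambda)_+ .
\end{equation}
Outcome $j$ has probability $4c_j\int d\bm\lambda\,(1+f)(\ve y_j\cdot\bm\lambda)_+=c_j(1+\ve x\cdot\ve y_j)$, as required.

We need two choices of $f$. The choice $f=\mathrm{sgn}(\ve x\cdot\bm\lambda)$ of Ref.~\cite{RTQ} gives a density $\mu_{\ve x}$ representing the pure state $\ve x$. For $k\ge0$, let $f=\mathrm{sgn}\lambda_z$ where $\lambda_z^2>2^{-k}$, and $f=0$ elsewhere. This gives a density $\nu_k$ representing $\mathrm{diag}(1-2^{-k-1},2^{-k-1})$. The two are related by
\begin{equation}
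\label{dom}
\mu_{\ve x}\le4\nu_k\quad\text{if}\quad\min\{1,4D(\ve x,\ve z)^2\}\le2^{-k}.
\end{equation}
For $k=0$ this holds because $\nu_0=1$. For $k\ge1$, the vector $\ve x$ lies in the northern hemisphere and the sine of its polar angle is at most $2^{-k/2}$. The two functions $f$ then agree where $\lambda_z^2>2^{-k}$. Elsewhere the corresponding factor of $\nu_k$ is $1$, and that of $\mu_{\ve x}$ is at most $2$.

\subsection{Distribution of the hidden variable}

Let $\ell=\lfloor\log_2(1/m)\rfloor$, which is at least $2$ for small $\eta$. Put $\pi_k=2^{k+1}m/\ell$ for $k=0,\dots,\ell-1$. These weights sum to at most $2/\ell\le1$. We distribute the hidden variable with the strictly positive density
\begin{equation}
\mu=\sum_k\pi_k\nu_k+\Big(1-\sum_k\pi_k\Big)\mu_{\ve z}.
\end{equation}
Since $\sum_k\pi_k2^{-k-1}=m$, it represents the reduced state $\hat\rho_B=\mathrm{diag}(1-m,m)$.

For any non-zero $\ket\xi=\xi_0\ket0+\xi_1\ket1$, the operator $\proj\xi$ has a representative $g$ with
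\begin{equation}
\label{light}
0\le g\le16\ell\,\big(|\xi_0|^2+|\xi_1|^2/m\big)\,\mu .
\end{equation}
To see this, let $n=\langle\xi|\xi\rangle$ and let $\ve x$ be the Bloch direction of $\ket\xi$, so that $D(\ve x,\ve z)^2=|\xi_1|^2/n$. Take $g=n\mu_{\ve x}$, and let $k\le\ell-1$ be the largest index allowed in Eq.~(\ref{dom}). Then $g\le4n\mu/\pi_k$. If $k=\ell-1$, we have $\pi_k>1/(2\ell)$. Otherwise $2^{-k-1}<4|\xi_1|^2/n$, so $\pi_k>nm/(4\ell|\xi_1|^2)$. Eq.~(\ref{light}) follows in both cases.

\subsection{Response at site $A$}

For any vector $\ket a=a_0\ket0+a_1\ket1$ at site $A$, let $\hat\rho_a={}_A\!\bra a\hat\rho\ket a_A$. Apply Eq.~(\ref{light}) to ${}_A\langle a|\psi\rangle$ and ${}_A\langle a|\chi\rangle$, and use $p_{01}\le m$ and $p_{10}\le p_{11}\le r$. This gives a representative $\Gamma_a$ of $\hat\rho_a$ with
\begin{equation}
\label{Gamma}
0\le\Gamma_a\le32\ell\,\big(|a_0|^2+r|a_1|^2\big)\,\mu .
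\end{equation}

Now let $\ket a$ be normalized, and set $t=|a_0|^2$ and $\delta=48\ell\sqrt r$. We choose a representative $g_a$ of $\hat\rho_a$ as follows. If $t<\delta$, take $g_a=\Gamma_a$, which is at most $64\ell\delta\mu$. If $t\ge\delta$, use the identity
\begin{equation}
\begin{aligned}
\proj a={}&t\openone+(1-2t)\proj1\\
&+\tfrac12\big(\proj{a_+}-\proj{a_-}\big),
\end{aligned}
\end{equation}
where $\ket{a_\pm}=r^{1/4}a_0\ket0\pm r^{-1/4}a_1\ket1$, and take
\begin{equation}
g_a=t\mu+(1-2t)\Gamma_1+\tfrac12(\Gamma_{a_+}-\Gamma_{a_-}).
\end{equation}
Eq.~(\ref{Gamma}) gives $|g_a-t\mu|\le(32\ell r+16\ell\sqrt r)\mu\le\delta\mu$, so this function is non-negative. In both cases,
\begin{equation}
\label{ga}
0\le g_a\le(t+64\ell\delta)\,\mu .
\end{equation}

For $\alpha=\eta/200$ and $\eta\to0$, Eq.~(\ref{asym}) gives $r=O(\eta)$ and $\ell=O(\log(1/\eta))$. Hence $64\ell\delta=3072\,\ell^2\sqrt r\le1/8$ for all sufficiently small $\eta$.

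Let the POVM at $A$ be $\{\omega_i\proj{a^{(i)}}\}$, with normalized vectors and at most four outcomes. Then $\sum_i\omega_i=2$ and $\sum_i\omega_it_i=1$, so some outcome $i_*$ has $\omega_{i_*}t_{i_*}\ge1/4$. By Eq.~(\ref{ga}),
\begin{equation}
\sum_{i\ne i_*}\omega_i\,g_{a^{(i)}}\le\Big(\frac34+\frac28\Big)\mu=\mu .
\end{equation}
Party $A$ can therefore output $i\ne i_*$ with probability $\omega_ig_{a^{(i)}}/\mu$, and output $i_*$ otherwise.

For $i\ne i_*$, the joint probability of $(i,j)$ is $\omega_i\mathrm{Tr}(\hat\rho_{a^{(i)}}\hat M_j)$, which is the quantum value. The same holds for $i_*$ by subtraction, because $\mu$ represents $\hat\rho_B$. The density $\mu$ is independent of the settings, and each response depends only on the local setting and the hidden variable. This proves the claim.

\section{Conclusion}
\label{conclusions}

We have shown that a pure bipartite state admits a Leggett model only if it is a product state. A single family of inequalities establishes this in all dimensions, and hence for ECSs of every amplitude. Its 2+4 settings are minimal when both local dimensions exceed two. For mixed states, we have determined the critical visibility of the two-qubit Werner state and exhibited lossy ECSs that are Bell local but have no Leggett model. Conversely, Werner states with $1/\sqrt2<V\le V_c$ violate the CHSH inequality and have a Leggett model \cite{Branciard}. Neither form of non-classicality therefore implies the other, even as a property of quantum states.

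These results assume ideal projections on superpositions of coherent states. The violation (\ref{excess}) for $\ket{\mathrm{ECS}_+}$ is only of order $\alpha^4$ at small amplitude. The local model concerns non-sequential measurements on a single copy, and with our unoptimized constants it requires an extremely small transmissivity. The minimal number of settings for two qubits, and a classification of all mixed states that admit a Leggett model, are not settled here.

\end{document}
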